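\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\oo}{\mathbf{o}}

\begin{document}

\title{Integrability and flatness of generalised optical geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the integrability of a five-dimensional generalised optical structure by the vanishing of an explicit tensor built from the Weyl tensor and its first derivative. This solves a problem posed by Fino, Leistner and Taghavi-Chabert. We then extend their integrability theorem to non-twisting congruences with shear, for which the question becomes whether the structure contains a flat metric. We find an algebraic condition on the Weyl tensor that is always necessary. In dimension at least eight, it is sufficient when the shear has constant reduced rank different from two and three, and both exceptions are genuine.
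\end{abstract}

\subjclass[2020]{Primary 53C50, 53C10; Secondary 53B30, 53C18}
\keywords{Optical geometry, congruences of null geodesics, shear, Cotton tensor, tractor connection}

\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a null line distribution on a Lorentzian manifold of dimension $n+2$. Whether the curves tangent to $K$ are geodesics, and whether they twist or shear, depends only on the flag $K\subset K^\perp$ and the conformal structure on $K^\perp/K$. These data form a \emph{generalised optical structure}. They are shared by a large class $\oo$ of metrics, which is closed under conformal rescalings and Kerr--Schild deformations along $K$. The structure is \emph{integrable} if it is locally that of a family of parallel null lines in Minkowski space. More generally, we call it \emph{locally flat} if it is locally that of some congruence in Minkowski space.

Robinson and Trautman \cite{RT} proved that in dimension four, integrability means that the congruence is geodetic, non-twisting and non-shearing. Fino, Leistner and Taghavi-Chabert \cite[Theorem 7.6]{FLT} showed that in every dimension these three properties are equivalent to the existence of a compatible torsion-free connection. In dimension six and higher, they also found the condition on the Weyl tensor under which the screen metrics are conformally flat. Dimension five was left open in \cite[Remark 7.7]{FLT}.

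This article has two aims. The first is to settle dimension five. We show that integrability is governed there by the tensor $Q$ of \eqref{eq:Q}, which can be computed from any metric in $\oo$, and that no pointwise condition of lower order can replace it.

The second is to remove the hypothesis that the shear $\sigma$ vanishes. We show that a locally flat structure with non-twisting congruence of null geodesics satisfies
\[
W|_{K^\perp}=h\owedge S+\sigma\owedge T
\]
for some symmetric tensors $S$ and $T$ on $K^\perp$. Here $W$ is the Weyl tensor of any metric in $\oo$, and $h$ is the restriction of that metric to $K^\perp$. For $\sigma=0$ this is the condition of \cite{FLT}. The converse depends on the \emph{reduced rank} $r$ of the shear, which is $n$ minus the largest multiplicity of an eigenvalue of $\sigma$. For $n\geq6$ and constant $r$, the converse holds if $r\notin\{2,3\}$ and fails in general if $r\in\{2,3\}$. In particular, it holds for generic shear. For $r=3$ we identify the one further obstruction.

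The Weyl tensor of non-twisting non-shearing spacetimes was computed in \cite{PS}. Twisting non-shearing congruences, which we do not treat, were related to flat CR structures in \cite{TC}. Several of our tools are adapted from submanifold geometry. The five-dimensional argument uses a null analogue of the Fialkow tensor, for which see \cite{CGS}. Flat connections on tractor bundles underlie the conformal Bonnet theorem \cite{BC}, and conformal frames adapted to null hypersurfaces appear in \cite{AG}. The use of the Bianchi identity to deduce the Codazzi equation from the Gauss equation goes back to Thomas \cite{Thomas}, and our uniqueness argument is modelled on Cartan's conformal rigidity theorem \cite{Cartan}.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:algebra} contains the linear algebra. Non-shearing congruences are the subject of Section \ref{sec:nonshear}, whose main result is Theorem \ref{thm:integrable}. Section \ref{sec:shear} deals with shearing congruences, and ends with Theorem \ref{thm:flat} and the examples that delimit it.

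\section{Generalised optical geometries}\label{sec:prelim}
\subsection{Conventions}
All objects are smooth, and $\mc M$ has dimension $n+2\geq4$. For symmetric tensors $A$ and $B$ we set
\[
(A\owedge B)_{abcd}=A_{ac}B_{bd}-A_{bc}B_{ad}-A_{ad}B_{bc}+A_{bd}B_{ac}.
\]
The curvature of a metric $g$ is defined by $2\nabla_{[a}\nabla_{b]}V^c=R_{ab}{}^c{}_dV^d$. It decomposes as $R=W+g\owedge P$, where $W$ and $P$ are the Weyl and Schouten tensors. The Cotton tensor $C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac}$ satisfies
\begin{equation}\label{eq:divW}
\nabla^cW_{abcd}=(n-1)C_{abd}.
\end{equation}
Juxtaposition of $1$-forms denotes the symmetric product.

A \emph{generalised optical geometry} $(\mc M,K,\oo)$ consists of a line distribution $K$ and an equivalence class $\oo$ of Lorentzian metrics for which $K$ is null \cite[Definition 7.1]{FLT}. The equivalence is $\wt g=\e^{2\varphi}(g+2\kappa\,\alpha)$, where $k$ spans $K$, $\kappa=g(k,\cdot)$, and $\alpha$ is a $1$-form. We write $B^\top$ for the restriction of a covariant tensor $B$ to $K^\perp$, and put $h=g^\top$. Then
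\begin{equation}\label{eq:class}
\wt g\in\oo\quad\Longleftrightarrow\quad \wt g\text{ is non-degenerate and }\wt g^\top=\e^{2\varphi}h\text{ for some function }\varphi .
\end{equation}
An \emph{adapted frame} $(k,e_i,\ell)$ for $g$ has $e_1,\dots,e_n$ orthonormal in $K^\perp$, and $\ell$ null and orthogonal to the $e_i$, with $g(k,\ell)=1$. Indices $i,j,l,m$ refer to the $e_i$, and are summed when repeated unless stated otherwise.

\begin{defn}
The geometry $(\mc M,K,\oo)$ is \emph{locally flat} if near each point $\oo$ contains a flat metric. It is \emph{integrable} if near each point there are coordinates $(u,v,y^i)$ such that $\partial_v$ spans $K$ and $\oo$ contains $2\,\d u\,\d v+\sum(\d y^i)^2$.
\end{defn}

\subsection{Non-twisting congruences}
The congruence $\mc K$ tangent to $K$ is geodetic and non-twisting exactly when $K^\perp$ is integrable. In that case
\[
\rho=(\nabla\kappa)^\top=\tfrac12\pounds_kh=\sigma+\tfrac{\epsilon}{n}h
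\]
is symmetric and annihilates $k$. Its trace $\epsilon=\rho_{ii}$ is the expansion, and its tracefree part $\sigma$ is the shear. Replacing $g$ by $\e^{2\varphi}g$ replaces $\rho$ by $\e^{2\varphi}(\rho+k(\varphi)h)$.

\begin{defn}
Let $\mc K$ be a non-twisting congruence of null geodesics. The \emph{reduced rank} of its shear at a point is $r=n-r'$, where $r'$ is the largest multiplicity of an eigenvalue of $(\sigma_{ij})$. A metric $g\in\oo$ satisfies the \emph{Weyl condition} if at each point there are $S,T\in\odot^2(K^\perp)^*$ such that
\begin{equation}\label{eq:Weyl}
W^\top+h\owedge S+\rho\owedge T=0 .
\end{equation}
\end{defn}

The number $r$ depends only on $(K,\oo)$, and $r=0$ means $\sigma=0$. The Weyl condition is conformally invariant, and is unchanged if $\rho$ is replaced by $\sigma$ or $W$ by $R$. Proposition \ref{prop:flatconn} will show that it too depends only on $(K,\oo)$.

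We shall need conformally flat coordinates that depend on a parameter.

\begin{lem}\label{lem:param}
Let $h_u$ be a smooth one-parameter family of locally conformally flat Riemannian metrics on an open subset of $\R^d$. Near any $(u_0,x_0)$ there are smooth functions $\psi(u,x)$ and $y^i(u,x)$ such that $h_u=\e^{2\psi}\sum(\d y^i)^2$ for each fixed $u$.
\end{lem}

\begin{proof}
The case $d=1$ is clear. For $d=2$, take an $h_{u_0}$-harmonic function with non-zero differential at $x_0$. Let $y^1$ be the $h_u$-harmonic function with the same boundary values on a small disc, and let $y^2$ be its conjugate vanishing at $x_0$. Both are smooth in $(u,x)$.

For $d\geq3$, conformal flatness is the Frobenius condition for the system
\[
\nabla_i\Upsilon_j=P_{ij}+\Upsilon_i\Upsilon_j-\tfrac12|\Upsilon|^2(h_u)_{ij}.
\]
The solution with $\Upsilon(x_0)=0$ is closed and depends smoothly on $u$. Write $\Upsilon=-\d\psi$ with $\psi(u,x_0)=0$. Then $\e^{-2\psi}h_u$ is flat, and we take its normal coordinates at $x_0$.
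\end{proof}

\section{Algebraic description}\label{sec:algebra}
Suppose that $\mc K$ is geodetic and non-twisting. Define $1$-forms on $K^\perp$ by
\[
\theta^i=\theta_1^i=h(\cdot,e_i),\qquad\theta_2^i=\rho(\cdot,e_i).
\]
Indices $A,B$ take the values $1,2$, and $\varepsilon^{AB}$ is skew with $\varepsilon^{12}=1$. The next lemma concerns forms on a single fibre of $K^\perp$.

\begin{lem}\label{lem:alg}
Let $q\in\{1,2\}$.
\begin{enumerate}
\item Suppose $r\geq q+1$. If $q$-forms $\alpha^A$ satisfy $\alpha^A\wedge\theta^i_A=0$ for all $i$, then $\alpha^A=0$.
\item Suppose $r\geq q+2$ and $n\geq q+4$. If $q$-forms $\beta^A_i$ satisfy $\beta_i^A\wedge\theta_A^j=\beta_j^A\wedge\theta_A^i$ for all $i,j$, then $\beta_i^A=\varepsilon^{AB}\phi\wedge\theta_B^i$ for a unique $(q-1)$-form $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
We do not sum over $i$ or $j$ in this proof. Both statements are $\mathbf O(n)$-invariant, so we may assume that $\theta_2^i=\mu_i\theta^i$. No value occurs more than $n-r$ times among the $\mu_i$. Complete the $\theta^i$ to a basis by a form $\theta^0$, and expand forms in the monomials $\theta^I$.

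(1) Let $|I|=q$. For each $i\geq1$ outside $I$, the hypothesis gives $\alpha^1_I+\mu_i\alpha^2_I=0$. There are at least $n-q>n-r$ such $i$, so two different values $\mu_i$ occur. Hence $\alpha^A_I=0$.

(2) The hypothesis reads
\begin{equation}\label{eq:syz}
(\beta_i^1+\mu_j\beta_i^2)\wedge\theta^j=(\beta_j^1+\mu_i\beta_j^2)\wedge\theta^i .
\end{equation}
Let $|I|=q$ and $j\notin I$. For $i\notin I\cup\{j\}$, the coefficient of $\theta^I\wedge\theta^i$ gives $\beta^1_{j,I}+\mu_i\beta^2_{j,I}=0$. There are at least $n-q-1>n-r$ such $i$, so $\beta^A_{j,I}=0$. Thus $\beta_j^A=b_j^A\wedge\theta^j$ for some $(q-1)$-forms $b_j^A$.

Fix $J$ with $|J|=q-1$, and let $\mc I=\{1,\dots,n\}\setminus J$. Then $|\mc I|\geq5$ and $n-r\leq|\mc I|-3$. For $i,j\in\mc I$ put
\[
x_i=b^1_{i,J},\qquad y_i=b^2_{i,J},\qquad M_{ij}=x_i+x_j+\mu_iy_j+\mu_jy_i .
\]
By \eqref{eq:syz}, the matrix $M$ is diagonal. We claim that it is zero.

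Fix $i\in\mc I$, and order the other indices of $\mc I$ by the size of $\mu$. Pair the first with the penultimate, and the second with the last. These two pairs are disjoint, and by the bound on multiplicities each carries two different values of $\mu$. Each pair therefore yields a vector $s\in\R^{\mc I}$, supported on that pair and on $i$, with
\[
s_i=1,\qquad\textstyle\sum_js_j=\sum_j\mu_js_j=0 .
\]
Call these vectors $s$ and $s'$. The formula for $M$ gives $M(s,s')=0$, whereas $M(s,s')=M_{ii}$ because $M$ is diagonal. This proves the claim.

It follows that $x_i=-\mu_iy_i$, and then that $(\mu_i-\mu_j)(y_i-y_j)=0$. The $\mu_i$ with $i\in\mc I$ are not all equal, so $y_i=-c_J$ is independent of $i$, and $x_i=c_J\mu_i$. The form $\phi=\sum c_J\theta^J$ has the required property. It is unique because a form of degree at most one is determined by its products with the $\theta^i$.
\end{proof}

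\section{Non-twisting non-shearing congruences}\label{sec:nonshear}
Throughout Sections \ref{sec:screen} and \ref{sec:five}, $\mc K$ is a non-twisting non-shearing congruence of null geodesics.

\subsection{The screen metrics}\label{sec:screen}
By solving $k(\varphi)=-\epsilon/n$, we can locally rescale any metric in $\oo$ to a \emph{Kundt metric}, that is, one with $\rho=0$. For such a metric, choose coordinates $(u,v,x^i)$ with $K^\perp=\ker\d u$ and $K$ spanned by $\partial_v$. Then $h=\varpi^*\ul h$, where $\varpi$ forgets $v$ and $\ul h=\ul h_{ij}(u,x)\d x^i\d x^j$. For fixed $u$ we call $\ul h$ a \emph{screen metric}, and we underline its connection and curvature tensors. By \eqref{eq:class}, its conformal class depends only on $\oo$.

As $\rho=0$, the connection $\nabla$ restricts to the leaves of $K^\perp$. The Koszul formula shows that if $w,w'\in\Gamma(K^\perp)$ project to $\ul w,\ul w'$, then $\nabla_ww'$ projects to $\ul\nabla_{\ul w}\ul w'$. So covariant differentiation along $K^\perp$ commutes with restriction to $K^\perp$ and with $\varpi^*$, and $R^\top=\varpi^*\ul R$. For $n\geq3$ we obtain
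\begin{equation}\label{eq:Fialkow}
W^\top=\varpi^*\ul W+h\owedge F,\qquad F=\varpi^*\ul P-P^\top .
\end{equation}
Since $\ul W$ is tracefree, the Weyl condition holds if and only if $\ul W=0$. It is thus equivalent here to the condition used in \cite[Theorem 7.6]{FLT}, and it is empty when $n=3$.

\subsection{Five-dimensional case}\label{sec:five}
Let $n=3$. The tracefree part of a tensor $B_{ijm}=B_{[ij]m}$ is
\[
(B_{ijm})_\circ=B_{ijm}-\tfrac12(h_{im}B_{ljl}-h_{jm}B_{lil}).
\]
For any $g\in\oo$ and any adapted frame, define
\begin{equation}\label{eq:Q}
Q_{ijm}=\Big(\tfrac12\nabla^cW_{ijcm}+\nabla_lW_{ijlm}-\tfrac43\,\epsilon\,\ell^cW_{ijcm}\Big)_\circ .
\end{equation}
The index $c$ is contracted over all five directions, and $l$ over the three vectors $e_l$.

\begin{prop}\label{prop:Q}
We have $Q_{ijm}=(\varpi^*\ul C)(e_i,e_j,e_m)$, where $\ul C$ is the Cotton tensor of the screen metrics. In particular, $Q$ is a tensor on $K^\perp/K$ that is independent of the metric in $\oo$ and of the frame.
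\end{prop}

\begin{proof}
By \eqref{eq:divW}, the first term in \eqref{eq:Q} is $C_{ijm}$. Suppose first that $g$ is a Kundt metric. Then $W^\top=h\owedge F$ by \eqref{eq:Fialkow}, and so
\[
\nabla_lW_{ijlm}=\nabla_iF_{jm}-\nabla_jF_{im}-h_{im}\nabla_lF_{jl}+h_{jm}\nabla_lF_{il}.
\]
The last two terms are pure trace. By the definition of $F$, the first two add up to $(\varpi^*\ul C)_{ijm}-C_{ijm}$. As $\ul C$ is tracefree, the formula follows.

Now let $g$ be arbitrary, and fix a point $p$. Solve $k(\varphi)=-\epsilon/3$ with $\varphi=0$ on a hypersurface through $p$ that is tangent there to $\ell$ and the $e_i$. Then $\wh g=\e^{2\varphi}g$ is a Kundt metric, and our frame at $p$ is adapted to it. The gradient of $\varphi$ at $p$ is $\Upsilon^c=-\frac\epsilon3\ell^c$, so $\Upsilon_i=0$. The transformation laws of the Cotton tensor and the Levi-Civita connection give, at $p$,
\begin{align*}
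\wh C_{ijm}&=C_{ijm}+\Upsilon^cW_{ijcm},\\
\wh\nabla_l\wh W_{ijlm}&=\nabla_lW_{ijlm}+\Upsilon^c\,(W_{cjim}+W_{icjm}+3W_{ijcm}+W_{ijmc})\\
&=\nabla_lW_{ijlm}+3\Upsilon^cW_{ijcm}.
\end{align*}
The last step is the first Bianchi identity. Adding these equations and using $\wh\epsilon=0$, we find $\wh Q_{ijm}=Q_{ijm}$ at $p$. This reduces the formula to the Kundt case. The last assertion holds because the Cotton tensor is conformally invariant in dimension three.
\end{proof}

The tensor $Q$ is of third order in the metric. This cannot be lowered.

\begin{prop}\label{prop:order}
Let $n=3$, $g\in\oo$ and $p\in\mc M$. Near $p$ there is a metric $g'$ with the same $2$-jet at $p$ as $g$, such that $K$ is null for $g'$ and $(K,g')$ defines an integrable generalised optical structure.
\end{prop}

\begin{proof}
Write $g=\e^{2\varphi}(\ul h_{ij}\d x^i\d x^j+2\,\d u\,\alpha)$. A $u$-dependent change of the $x^i$ preserves this form. We may therefore assume that $x(p)=0$ and that, for each $u$, the $x^i$ are normal coordinates for $\ul h$.

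Let $\psi=-\frac12\ul P_{ij}(u,0)x^ix^j$. The metric $\e^{2\psi}\delta_{ij}$ has the same Schouten tensor as $\ul h$ at $x=0$, and hence the same curvature there. Its expression $\ul h'_{ij}(u,x)$ in normal coordinates thus satisfies $\ul h'-\ul h=O(|x|^3)$, smoothly in $u$. Put $g'=\e^{2\varphi}(\ul h'_{ij}\d x^i\d x^j+2\,\d u\,\alpha)$. This has the same $2$-jet at $p$ as $g$, and it is integrable by Lemma \ref{lem:param} and \eqref{eq:class}.
\end{proof}

Consequently, a pointwise condition on the $2$-jet of $(g,K)$ that is necessary for integrability holds for every five-dimensional non-twisting non-shearing congruence of null geodesics. This applies to every algebraic condition on the Weyl tensor.

\subsection{Integrability}
The case $n=3$ of the following theorem answers the question in \cite[Remark 7.7]{FLT}. The criterion for $n=2$ is due to \cite{RT}, and the curvature condition for $n\geq4$ to \cite{FLT}.

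\begin{thm}\label{thm:integrable}
For a generalised optical geometry $(\mc M,K,\oo)$ of dimension $n+2\geq4$, the following are equivalent.
\begin{enumerate}
\item The geometry is integrable.
\item The geometry is locally flat, and $\mc K$ is geodetic, non-twisting and non-shearing.
\item The congruence $\mc K$ is geodetic, non-twisting and non-shearing, and one (equivalently, every) metric in $\oo$ satisfies $Q=0$ if $n=3$, or the Weyl condition if $n\geq4$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). By \eqref{eq:Fialkow}, Proposition \ref{prop:Q} and the Weyl--Schouten theorem, the curvature condition in (3) holds for a given metric if and only if the screen metrics are locally conformally flat. So it does not depend on the metric. A flat metric satisfies it, and hence (2) implies (3).

Assume (3). The screen metrics are locally conformally flat, this being automatic for $n=2$. Lemma \ref{lem:param} provides coordinates $(u,v,y^i)$ in which $\partial_v$ spans $K$ and $h$ is conformal to $\sum(\d y^i)^2$ on $\ker\d u$. By \eqref{eq:class}, $2\,\d u\,\d v+\sum(\d y^i)^2$ lies in $\oo$.
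\end{proof}

\begin{exa}[A non-integrable vacuum metric]
Let $f=1-2M/s$ with $s>2M>0$, and consider
\[
g=\frac{4s^2\,\d u\,\d v}{(1+uv)^2}+f^{-1}\d s^2+f\,\d t^2+\d z^2 .
\]
This is the product of a line with an analytic continuation of the Schwarzschild metric, so it is Ricci-flat. It is a Kundt metric for $k=\partial_v$. The screen metric is the product of a line with a surface of Gauss curvature $2M/s^3$, and so $Q(\partial_s,\partial_z,\partial_z)=3M/s^4$. The structure is not integrable, although the Cotton tensor of $g$ vanishes.
\end{exa}

\section{Non-twisting shearing congruences}\label{sec:shear}
From now on, $\mc K$ is a non-twisting congruence of null geodesics with arbitrary shear. We fix $g\in\oo$ and an adapted frame. Differential forms and exterior derivatives are taken along the leaves of $K^\perp$, unless the context indicates otherwise.

\subsection{Admissible connections}
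In the scale $g$, the standard tractor bundle \cite{BEG} is $\mc T=\R X\oplus T\mc M\oplus\R Y$. Its metric $\langle\cdot,\cdot\rangle$ extends $g$, with $X$ and $Y$ null, orthogonal to $T\mc M$, and $\langle X,Y\rangle=1$. The tractor connection is the metric connection given by
\[
\nabla^{\mc T}_wX=w,\qquad\nabla^{\mc T}_wz=\nabla_wz-P(w,z)X-g(w,z)Y,\qquad w,z\in\Gamma(T\mc M).
\]
Its curvature satisfies $\langle\Omega^{\mc T}(w,w')z',z\rangle=W(w,w',z,z')$, and vanishes if $g$ is conformally flat. The subbundle $\mc P=\R X\oplus K$ is totally null, and $\mc P^\perp=\R X\oplus K^\perp$. We use the frame
\[
X_1=X,\quad X_2=k,\quad e_i,\quad Y^1=Y,\quad Y^2=\ell,
\]
and define a skew endomorphism $N$ of $\mc T$ by $N\mc P^\perp=0$ and $NY^A=\varepsilon^{AB}X_B$.

\begin{defn}
An \emph{admissible connection} is a metric partial connection $D$ on $\mc T$, differentiating along $K^\perp$, such that
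\[
D_wX=w,\qquad D_ww'-D_{w'}w=[w,w']\qquad\text{for all }w,w'\in\Gamma(K^\perp).
\]
We denote its curvature by $\Omega$, and set $G^D(w,w',z,z')=\langle\Omega(w,w')z',z\rangle$ for $w,w',z,z'\in K^\perp$.
\end{defn}

\begin{lem}\label{lem:Gauss}
Every admissible connection satisfies
\begin{equation}\label{eq:ST}
D_wz=\nabla^{\mc T}_wz+S(w,z)X+T(w,z)k,\qquad w,z\in\Gamma(K^\perp),
\end{equation}
for some symmetric tensors $S$ and $T$ on $K^\perp$. Every such pair occurs, and determines $D$ up to the addition of $\phi\otimes N$ for a $1$-form $\phi$. Moreover, $\Omega X=0$ and
\begin{equation}\label{eq:Gauss}
G^D=W^\top+h\owedge S+\rho\owedge T .
\end{equation}
\end{lem}

\begin{proof}
The difference $\Phi=D-\nabla^{\mc T}$ takes values in skew endomorphisms that annihilate $X$, and $\Phi_wz=\Phi_zw$. The tensor $\langle\Phi_wz,z'\rangle$ on $K^\perp$ is symmetric in its first two arguments and skew in its last two, so it vanishes. Hence $\Phi_wz\in\mc P$, which is \eqref{eq:ST}.

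Conversely, given $S$ and $T$, extend $S(w,\cdot)$ and $T(w,\cdot)$ to $T\mc M$ and let $S_w$ and $T_w$ be the dual vectors. Put $\Phi_w=X\wedge S_w+k\wedge T_w$, where $(a\wedge b)c=\langle b,c\rangle a-\langle a,c\rangle b$. This defines an admissible connection satisfying \eqref{eq:ST}. A skew endomorphism that vanishes on $\mc P^\perp$ is a multiple of $N$, which gives the stated freedom.

The identity $\Omega X=0$ is immediate from the definition. For \eqref{eq:Gauss}, write
\[
\langle D_wD_{w'}z',z\rangle=w\langle D_{w'}z',z\rangle-\langle D_{w'}z',D_wz\rangle .
\]
The first term is independent of $S$ and $T$, and so is $\langle D_{[w,w']}z',z\rangle$. In the second term, substitute \eqref{eq:ST} and use $\langle\nabla^{\mc T}_wz,X\rangle=-h(w,z)$ and $\langle\nabla^{\mc T}_wz,k\rangle=-\rho(w,z)$. Skew-symmetrising in $w$ and $w'$ gives \eqref{eq:Gauss}.
\end{proof}

\begin{prop}\label{prop:flatconn}
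The Weyl condition does not depend on the metric in $\oo$. Furthermore, for each $p\in\mc M$ the following are equivalent.
\begin{enumerate}
\item Near $p$, the class $\oo$ contains a flat metric.
\item Near $p$, there is a flat admissible connection.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\wt g\in\oo$, and rescale it so that $\wt g^\top=h$. Then $\wt\rho=\rho$, and $(k,e_i)$ extends to an adapted frame $(k,e_i,\wt\ell)$ for $\wt g$. Identify the two tractor bundles by the isometry that fixes $X$, $Y$ and $K^\perp$ and sends $\ell$ to $\wt\ell$. The tractor connection of $\wt g$ then restricts to an admissible connection $D$ with $G^D=\wt W^\top$. By \eqref{eq:Gauss}, $\wt g$ satisfies the Weyl condition if and only if $g$ does. If $\wt g$ is conformally flat, then $D$ is flat, so (1) implies (2).

Assume (2), and write $K^\perp=\ker\d u$ with $u(p)=0$. Trivialise $\mc T$ isometrically along a curve through $p$ transverse to $K^\perp$, and extend by parallel transport within the leaves. This gives a smooth fibrewise isometry $\Psi:\mc T\to\R^{n+2,2}$ near $p$, under which $D$ becomes ordinary differentiation. The map $f=\Psi X$ takes values in the null cone, and $\d f(w)=\Psi w$ for $w\in K^\perp$. Therefore the tensor $\wt g=\langle\d f,\d f\rangle$ on $T\mc M$ satisfies $\wt g^\top=h$. It is non-degenerate exactly where $\wt g(k,\ell)\neq0$.

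We may replace $\Psi$ by $\exp(uB)\Psi$ for any $B\in\mathfrak{so}(n+2,2)$. This adds $\d u(\ell)\langle\Psi k,B\Psi X\rangle$ to $\wt g(k,\ell)$ at $p$. As $\Psi k$ and $\Psi X$ are linearly independent, we can choose $B$ so that $\wt g$ is non-degenerate near $p$. Then $\wt g\in\oo$ by \eqref{eq:class}.

Finally, choose a null vector $I$ with $\langle f(p),I\rangle\neq0$. The map $f/\langle f,I\rangle$ takes values in the section $\langle\cdot,I\rangle=1$ of the null cone, which is isometric to $(n+2)$-dimensional Minkowski space. It pulls the Minkowski metric back to $\langle f,I\rangle^{-2}\wt g$, which is thus a flat metric in $\oo$.
\end{proof}

\subsection{Structure equations}
For an admissible connection, we write
\begin{align*}
DX_A&=a_A{}^BX_B+\theta_A^ie_i,\\
De_i&=-\xi_i^AX_A+\omega_{ij}e_j-\theta_A^iY^A,\\
DY^A&=\nu\,\varepsilon^{AB}X_B+\xi_i^Ae_i-a_B{}^AY^B .
\end{align*}
Here $\omega_{ij}=g(\nabla e_i,e_j)$, and \eqref{eq:ST} gives
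\begin{equation}\label{eq:forms}
\begin{aligned}
a_1{}^1&=0,& a_2{}^1&=(S-P)(\cdot,k),& \xi_i^1&=(P-S)(\cdot,e_i),\\
a_1{}^2&=g(\cdot,\ell),\quad& a_2{}^2&=g(\nabla k,\ell)+T(\cdot,k),\quad& \xi_i^2&=g(\nabla\ell,e_i)-T(\cdot,e_i).
\end{aligned}
\end{equation}
Adding $\phi\otimes N$ to $D$ adds $\phi$ to $\nu$ and changes nothing else.

Suppose now that $G^D=0$. Since also $\Omega X=0$, the curvature maps $\mc P^\perp$ into $\mc P$. Hence there are $2$-forms $\alpha_A{}^B$, $\beta_i^A$ and $\gamma$ such that
\[
\Omega X_A=\alpha_A{}^BX_B,\qquad\Omega e_i=-\beta_i^AX_A,\qquad\Omega Y^A=\gamma\,\varepsilon^{AB}X_B+\beta_i^Ae_i-\alpha_B{}^AY^B .
\]
Computing the $e_i$-components of $\Omega X_A$ and $\Omega Y^A$, we find
\begin{align}
0&=\d\theta_A^i-a_A{}^B\wedge\theta_B^i-\theta_A^j\wedge\omega_{ji},\label{eq:dtheta}\\
\beta_i^A&=\d\xi_i^A+a_B{}^A\wedge\xi_i^B-\xi_j^A\wedge\omega_{ji}-\varepsilon^{AB}\nu\wedge\theta_B^i .\label{eq:beta}
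\end{align}
Equation \eqref{eq:dtheta} holds for any frame $X_A$ of $\mc P$, provided that $a_A{}^B$ and $\theta^i_A$ are defined by the formula for $DX_A$. We write $[\beta]$ for the class of $(\beta_i^A)$ modulo the forms $(\varepsilon^{AB}\phi\wedge\theta^i_B)$, where $\phi$ is any $1$-form.

\begin{prop}\label{prop:beta}
Suppose that $n\geq5$, that $r\geq3$ everywhere, and that the Weyl condition holds. Then the following are true locally.
\begin{enumerate}
\item There is an admissible connection with $G^D=0$, and $[\beta]$ is the same for all such connections.
\item There is a flat admissible connection if and only if $[\beta]=0$.
\item If $n\geq6$ and $r\geq4$, then $[\beta]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We first find the kernel of the map $(S^1,S^2)\mapsto h\owedge S^1+\rho\owedge S^2$. Insert $(e_i,k)$, and then $(e_i,e_j)$, in the last two slots. For an element of the kernel this gives
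\[
S^A(\cdot,k)\wedge\theta_A^i=0,\qquad S^A(\cdot,e_i)\wedge\theta_A^j=S^A(\cdot,e_j)\wedge\theta_A^i .
\]
By Lemma \ref{lem:alg} with $q=1$, the kernel is the line spanned by $(\rho,-h)$. The map therefore has constant rank, so \eqref{eq:Weyl} has a smooth solution. Lemma \ref{lem:Gauss} then provides $D$ with $G^D=0$.

Any other solution is $(S+c\rho,T-ch)$ for a smooth function $c$. The orthogonal endomorphism $\Lambda=1+cN$ is the identity on $\mc P^\perp$. For $w,z\in\Gamma(K^\perp)$ we have
\[
\Lambda D_w(\Lambda^{-1}z)=D_wz+c\rho(w,z)X-c\,h(w,z)k .
\]
So $\Lambda D\Lambda^{-1}$ is an admissible connection that realises the other solution. Its curvature $\Lambda\Omega\Lambda^{-1}$ agrees with $\Omega$ on $\mc P^\perp$, and thus has the same $\beta$. The only remaining freedom is in $\nu$, and by \eqref{eq:beta} this does not affect $[\beta]$.

(2) A flat admissible connection has $G^D=0$ and $\beta=0$, so the condition is necessary by (1). For the converse we use the Bianchi identity $\d^D(\Omega s)=\Omega\wedge Ds$, valid for any section $s$ of $\mc T$. Pairing it with $e_i$ for $s=X_A$, and with $e_j$ for $s=e_i$, gives
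\begin{equation}\label{eq:Bianchi}
\alpha_A{}^B\wedge\theta_B^i=0,\qquad\beta_i^A\wedge\theta_A^j=\beta_j^A\wedge\theta_A^i .
\end{equation}
By Lemma \ref{lem:alg}(1) with $q=2$, we have $\alpha_A{}^B=0$ whenever $G^D=0$.

If $[\beta]=0$, then $\beta_i^A=\varepsilon^{AB}\phi\wedge\theta_B^i$, where $\phi$ is unique and hence smooth. Replace $D$ by $D+\phi\otimes N$. We still have $G^D=0$ and $\alpha=0$, and now $\beta=0$ by \eqref{eq:beta}. The Bianchi identity for $s=Y^2$, paired with $e_i$, becomes $\gamma\wedge\theta^i=0$ for all $i$. Hence $\gamma=0$, and $D$ is flat.

(3) Apply Lemma \ref{lem:alg}(2) with $q=2$ to the second equation in \eqref{eq:Bianchi}.
\end{proof}

Thus $[\beta]$ is computed by solving the linear algebraic equation \eqref{eq:Weyl} and substituting in \eqref{eq:forms} and \eqref{eq:beta}. For reduced rank one, there is instead a normal form.

\begin{prop}\label{prop:rankone}
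Suppose that $n\neq4$, that $r=1$ everywhere, and that the Weyl condition holds. Then locally there are coordinates $(u,v,t,y^2,\dots,y^n)$ such that $\partial_v$ spans $K$ and $\oo$ contains the flat metric
\begin{equation}\label{eq:model}
2\,\d u\,\d v+v^2\d t^2+\textstyle\sum_{i\geq2}(\d y^i)^2 .
\end{equation}
\end{prop}

\begin{proof}
Choose the frame so that $\rho=\mu h+\mu'\theta^1\otimes\theta^1$, with $\mu'$ nowhere zero. The tensors $h\owedge S+\rho\owedge T$ are then those of the form $h\owedge S'+(\theta^1\otimes\theta^1)\owedge T'$, so they make up a subbundle. Hence there is a smooth admissible connection with $G^D=0$.

Consider the frame $X_1'=(k-\mu X)/\mu'$, $X_2'=X-X_1'$ of $\mc P$. Modulo $\mc P$, we have $DX_1'=\theta^1e_1$ and $DX_2'=\sum_{i\geq2}\theta^ie_i$. In this frame, \eqref{eq:dtheta} gives
\[
\d\theta^1=a_1{}^1\wedge\theta^1,\qquad\d\theta^i=a_2{}^2\wedge\theta^i+\textstyle\sum_{j\geq2}\theta^j\wedge\omega_{ji}\quad(i\geq2).
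\]
So the subbundles $\{\theta^1=0\}$ and $\{\theta^2=\dots=\theta^n=0\}$ of $K^\perp=\ker\d u$ are integrable. As $\omega_{ij}$ is skew, the conformal class of $\sum_{i\geq2}(\theta^i)^2$ is preserved along the second one. There are therefore functions $t,x^2,\dots,x^n$ and $v>0$ such that $h$ is conformal to $v^2\d t^2+h_0$, where $h_0=\sum_{i,j\geq2}(h_0)_{ij}(u,x)\d x^i\d x^j$. The functions $u,t,x^i$ are constant along $K$. The shear does not vanish, so $k(v)\neq0$ and $(u,v,t,x^i)$ are coordinates.

By \eqref{eq:class}, the metric $g'=2\,\d u\,\d v+v^2\d t^2+h_0$ lies in $\oo$, and by Proposition \ref{prop:flatconn} it satisfies the Weyl condition. Consider a submanifold on which $u$, $v$ and $t$ are constant. Its second fundamental form takes values in the null line $K$, so by the Gauss equation the curvature of $g'$ restricts to that of $h_0$. The tensor $\rho'=v\,\d t^2$ restricts to zero. The Weyl condition therefore says that the curvature of $h_0$ is pure trace. As $n-1\neq3$, the metric $h_0$ is locally conformally flat.

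By Lemma \ref{lem:param}, $h_0=\e^{2\psi}\sum_{i\geq2}(\d y^i)^2$ on $K^\perp$. After replacing $v$ by $\e^{-\psi}v$, the metric \eqref{eq:model} lies in $\oo$. It is flat because
\[
2\,\d u\,\d v+v^2\d t^2=2\,\d\big(u-\tfrac12vt^2\big)\,\d v+\big(\d(vt)\big)^2 .\qedhere
\]
\end{proof}

\subsection{Local flatness}
We can now extend the curvature criterion of \cite[Theorem 7.6]{FLT} to congruences with shear.

\begin{thm}\label{thm:flat}
Let $(\mc M,K,\oo)$ be a generalised optical geometry of dimension $n+2\geq4$ with non-twisting congruence of null geodesics, and let $r$ be the reduced rank of the shear.
\begin{enumerate}
\item If the geometry is locally flat, then every metric in $\oo$ satisfies the Weyl condition.
\item Conversely, if some metric in $\oo$ satisfies the Weyl condition, then the geometry is locally flat in each of the following cases:
\begin{enumerate}
\item $r=0$ everywhere and $n\neq3$;
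\item $r=1$ everywhere and $n\neq4$;
\item $r\geq4$ everywhere and $n\geq6$.
\end{enumerate}
\item If $r\geq3$ everywhere and $n\geq5$, then the geometry is locally flat if and only if one (equivalently, every) metric in $\oo$ satisfies the Weyl condition and $[\beta]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
A flat metric satisfies \eqref{eq:Weyl} with $S=T=0$, so (1) follows from Proposition \ref{prop:flatconn}. Case (a) of (2) is contained in Theorem \ref{thm:integrable}, and case (b) is Proposition \ref{prop:rankone}. Case (c) and statement (3) follow from Propositions \ref{prop:beta} and \ref{prop:flatconn}.
\end{proof}

The next two examples show that for every $n\geq6$, the list of values of $r$ in part (2) cannot be enlarged. In both, $k=\partial_v$, $\ell=\partial_u$ and $v>0$.

\begin{exa}[Reduced rank three]
Let $n\geq6$, and let $h_0$ be a Riemannian metric in the coordinates $x^1,x^2,x^3$, with Schouten tensor $P_0$ and Cotton tensor $C_0$. Put
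\[
g=2\,\d u\,\d v+v^2h_0+\textstyle\sum_{i\geq4}(\d x^i)^2 .
\]
Then $\rho=vh_0$, so $r=3$. The curvature formula for warped products gives $R^\top=v^2h_0\owedge P_0$. Hence \eqref{eq:Weyl} holds with $S=P^\top$ and $T=-vP_0$.

Let $\ul e_1,\ul e_2,\ul e_3$ be an orthonormal frame for $h_0$. Take $e_i=v^{-1}\ul e_i$ for $i\leq3$, and $e_i=\partial_i$ otherwise. Since $\ell$ is parallel, \eqref{eq:forms} gives $a_2{}^1=a_2{}^2=0$ and $\xi_i^1=0$, and also $\xi_i^2=P_0(\cdot,\ul e_i)$ for $i\leq3$. With $\nu=0$, equation \eqref{eq:beta} yields $\beta_i^1=0$ and $\beta_i^2=C_0(\cdot,\cdot,\ul e_i)$ for $i\leq3$. The remaining $\beta^A_i$ vanish.

If $\beta^1_i=\phi\wedge\theta_2^i$ for $i\leq3$, then $\phi=0$. So $[\beta]=0$ if and only if $C_0=0$. Thus the Weyl condition holds for every $h_0$, but the geometry is locally flat only when $h_0$ is locally conformally flat.
\end{exa}

\begin{exa}[Reduced rank two]
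Let $n\geq4$. Near a point with $x^1=x^2=0$, put
\[
g=2\,\d u\,\d v+(v+x^1x^2)^2(\d x^1)^2+v^2(\d x^2)^2+\textstyle\sum_{i\geq3}(\d x^i)^2 ,
\]
and let $e_i$ be the normalised coordinate fields. Then
\[
(\rho_{ij})=\mathrm{diag}\big((v+x^1x^2)^{-1},v^{-1},0,\dots,0\big),
\]
so $r=2$. The Riccati equation for $\rho$ gives $R(k,e_i,k,e_j)=0$. Up to symmetries, the only components of $R^\top$ that can be non-zero are therefore $R(k,e_1,e_1,e_2)$, $R(k,e_2,e_1,e_2)$ and $R_{1212}$. As $\rho_{11}\rho_{22}\neq0$, they are matched by $\rho\owedge T$ for suitable $T(k,e_2)$, $T(k,e_1)$ and $T_{22}$, with all other components of $T$ zero. So the Weyl condition holds.

Suppose that $D$ is a flat admissible connection, and consider the frame $X'=X-vk$, $k$ of $\mc P$. For some $1$-forms $a$ and $b$ we have
\[
DX'=aX'+b\,k+x^1x^2\,\d x^1\,e_1+\textstyle\sum_{i\geq3}\d x^i\,e_i .
\]
Also $\theta_2^1=\d x^1$, $\theta_2^2=\d x^2$, and $\theta^i_2=0$ for $i\geq3$. The only non-zero $\omega_{ij}$ are $\omega_{12}=-\omega_{21}=-v^{-1}x^1\d x^1$.

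Equation \eqref{eq:dtheta} for $X'$ and $i\geq3$ gives $a\wedge\d x^i=0$, so $a=0$. For $i=1,2$ it then gives $b\wedge\d x^1=x^1\d x^2\wedge\d x^1$ and $b\wedge\d x^2=0$, so $b=x^1\d x^2$. But now, at $x^1=x^2=0$,
\[
\Omega(\partial_1,\partial_2)X'=D_{\partial_1}(x^1k)-D_{\partial_2}(x^1x^2e_1)=k\neq0 ,
\]
a contradiction. By Proposition \ref{prop:flatconn}, the geometry is not locally flat.
\end{exa}

\begin{rem}
For non-twisting congruences of null geodesics with constant $r$, Theorems \ref{thm:integrable} and \ref{thm:flat} decide local flatness by explicit curvature conditions, except when $r=2$, or when $n=4$ and $r\in\{1,3\}$. In those cases we have only the necessity of the Weyl condition and the criterion of Proposition \ref{prop:flatconn}.
\end{rem}

\end{document}
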